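\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\LG}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title[Escape rates and large deviations for map lattices]{Escape rates per site and space-time large deviations for non-Markov coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled map lattices, rare events, escape rates, pressure, large deviations}

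\begin{abstract}
We study weakly coupled lattices of piecewise expanding interval maps, in any dimension and without a Markov partition, with a small hole at every site. We prove that the escape rate per site has a thermodynamic limit, with exponentially small finite-size corrections, and that the surviving mass converges to a quasi-stationary state of the infinite lattice. We also prove that the space-time pressure of small potentials exists and is infinitely differentiable. This gives large deviation asymptotics near the mean, at the speed of the space-time volume. The main idea is to estimate each rare event in a system that has been \emph{decoupled} along a thin subset of space-time.
\end{abstract}
\maketitle

\section{Introduction}
In a spatially extended system, an event that is rare at each site happens somewhere all the time. If a lattice of $L^d$ chaotic maps leaks at every site, one expects the mass surviving $n$ steps to behave like $e^{-\gamma nL^d}$. Likewise, an atypical value of a space-time average should have a probability that is exponentially small in the space-time volume. For a single expanding interval map such questions are answered by the transfer operator, see \cite{LM03,KL09'}. For a lattice, the relevant perturbation of that operator grows with the number of sites, and the problem is to obtain estimates that survive the limit $L\to\infty$.

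This problem is well understood when the coupling leaves a Markov coding unchanged, as it does for smooth expanding circle maps. The lattice is then a spin system at high temperature \cite{BS88,BK96,JP98}; see also \cite{R02}. For coupled circle maps, Bardet and Ben Arous \cite{BB04} proved a space-time large deviation principle. For coupled Markov repellers, Bardet and Fernandez \cite{BF11} proved that the escape rate is extensive, and proposed the rate per site as the right notion for the infinite system. General piecewise expanding maps, such as tent maps and $\beta$-transformations, have no such coding, and a general hole destroys it even when the closed system has one. For these maps the theory is based on bounded variation \cite{KK92,S04,KL06}. Keller and Liverani \cite{KL06} proved uniqueness and exponential mixing of the SRB measure. Bardet, Gou\"ezel and Keller \cite{BGK07} proved limit theorems for time averages of one local observable; see also \cite[Section 6.2]{C12}. For the collision model of \cite{KL09}, Bahsoun and S\'elley \cite{BS22} found the first order of the collision rate per site on a finite lattice, as the collision zones shrink. None of these works controls a hole or a potential of fixed size placed at all sites of an arbitrarily large non-Markov lattice. To our knowledge, the existence of the escape rate per site and of the space-time pressure has remained open in that setting.

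We solve this problem for weak smooth couplings of finite range, small holes and small real potentials. We obtain the escape rate per site, a quasi-stationary state of the infinite lattice, a smooth pressure, and the resulting large deviation asymptotics. The smallness conditions do not depend on the size of the lattice or on the position of the hole.

Our approach resembles an idea of Bahsoun and Phalempin \cite{BP24}, who study collisions at one site of an infinite lattice. They measure the rare event with the dynamics \emph{decoupled at that site}, whose spectral data do not depend on the size of the event. (Decoupling at a site goes back to \cite{KL06}.) Our argument is inductive. The holes and the failures of the Markov property are treated as one family of rare events. Each of them is estimated after removing all interactions with a suitable set of sites, and the price of the removal is bounded by the probabilities of the other rare events. The only spectral information needed is the gap at one decoupled site.

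There is an obstacle. Deciding whether a coordinate lies within $e^{-k}$ of a singularity takes about $k^{d+1}$ symbols, whereas the probability of this event is only exponentially small in $k$. One cannot afford to decouple all these symbols. Our main estimate, Proposition \ref{prop:aux}, shows that it suffices to decouple about $k$ of them, along a path selected by the derivative.

Several tools are borrowed. The induction is that of the lopsided Lov\'asz local lemma \cite{EL75,ES91}, in the form that bounds conditional probabilities \cite{HSS11}. The exchange of two configurations on a cluster comes from disagreement percolation \cite{B93}. Random ranges of dependence appear in \cite{K90}, and block decimation in \cite{O88}. The use of positivity for interactions that decay with the diameter rather than the volume is in the spirit of \cite{BK96}.

Section \ref{sec:set} describes the model, states Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}, and gives examples. The theorems are proved in Sections \ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}. Section \ref{sec:aux} contains the auxiliary non-concentration estimate on which all three rest.

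\section{Setting and statement of the main results}\label{sec:set}
Let $I=[0,1]$, and write $m$ for Lebesgue measure on any power of $I$. Let $(I_a)_{a\in\A}$ be a finite partition of $I$ into open intervals, up to their endpoints. We consider a map $\tau:I\to I$ whose restriction to each $I_a$ has a $C^2$ extension $\tau_a$ to $\overline I_a$, with $|\tau_a'|\ge\alpha>1$. The closed cylinder of a word $w=w_0\dots w_{n-1}$ is
$$[w]=\{x\in\overline I_{w_0}:\ \tau_{w_{i-1}}\circ\dots\circ\tau_{w_0}(x)\in\overline I_{w_i}\text{ for }0<i<n\}.$$
We make two assumptions.
\begin{itemize}
\item[(H1)] $\tau$ has a unique absolutely continuous invariant probability $h\,dm$, and this measure is mixing.
\item[(H2)] For some $k$, every point lies in fewer than $\alpha^k$ closed cylinders of length $k$.
\end{itemize}
Assumption (H2) is automatic under the usual condition $\alpha>2$. By (H1) and \cite{HK82}, the transfer operator $\LG$ of $\tau$ has a spectral gap on functions of bounded variation. In particular $h$ has bounded variation and, for all intervals $A\subset I$,
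\begin{equation}\label{eq:gap}
\|\LG^n1_A-m(A)h\|_\infty\le Ce^{-cn}.
\end{equation}

Lattice distances are taken in the maximum norm. Fix $d,r\ge1$, let $Q=\{q\in\ZZ^d:|q|\le r\}$, and write $x_{p+Q}=(x_{p+q})_{q\in Q}$. Let $\phi\in C^2(\RR^Q)$ be bounded by $\eps$ together with its first and second partial derivatives. Put
$$(T_0x)_p=\tau(x_p),\qquad(\Phi x)_p=x_p+\phi(x_{p+Q}),\qquad T=\Phi\circ T_0.$$
We assume that $\Phi$ maps $I^{\ZZ^d}$ into itself. The same formulas define $T$ on $I^{\TT_L}$, where $\TT_L=(\ZZ/L\ZZ)^d$ and $L>2r$.

\subsection{Holes, potentials and notation}
\mbox{}

\noindent$\bullet$ A \emph{hole} is a union $H\subset I^Q$ of boxes whose sides have their endpoints in a set $\Xi$ of at most $N_0$ points. Its \emph{size} $\delta$ is the measure of its projection on the coordinate $0$. The empty hole is allowed.

\noindent$\bullet$ A function is \emph{local} if it depends on finitely many coordinates. We write $\|\Psi\|$ for the sum of its supremum norm and its Lipschitz constant. A \emph{potential} is a Lipschitz function $f:I^Q\to\RR$.

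\noindent$\bullet$ For a finite set $B$ of space-time points, $S_Bf(x)=\sum_{(p,t)\in B}f((T^tx)_{p+Q})$. If $B\subset\ZZ^{d+1}$, then $\partial B$ is the set of points of $B$ adjacent to its complement.

\noindent$\bullet$ Constants $C,c>0$ depend only on $\tau,d,r,N_0$, unless a subscript indicates otherwise.

\subsection{Rare events at every site}
The survival set up to time $n$ is
$$X_{L,n}=\{x\in I^{\TT_L}:\ (T^tx)_{p+Q}\notin H\text{ for all }p\in\TT_L,\ 0\le t<n\}.$$
There is $\eps_0=\eps_0(\tau,d,r,N_0)>0$ such that the following three theorems hold whenever $\eps,\delta\le\eps_0$.

\begin{thm}\label{thm:1}
There is $\gamma\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item For all $L$ and $n$,
$$\big|\ln m(X_{L,n})+\gamma nL^d\big|\le CL^d(1+ne^{-cL}).$$
\item The escape rate $\gamma_L=-\lim_n\frac1n\ln m(X_{L,n})$ exists, and $|L^{-d}\gamma_L-\gamma|\le Ce^{-cL}$.
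\item If $m\{x\in I^{\ZZ^d}:(T^tx)_Q\in H\}$ does not tend to $0$ as $t\to\infty$, then $\gamma>0$.
\end{enumerate}
\end{thm}

Thus the limits in space and time can be taken in either order, or together. Next let $\mu_{L,n}$ be the law of $T^nx$ when $x$ is uniformly distributed on $X_{L,n}$.

\begin{thm}\label{thm:2}
There is a translation invariant probability $\mu_H$ on $I^{\ZZ^d}$ with the following properties.
\begin{enumerate}
\item $|\mu_{L,n}(\Psi)-\mu_H(\Psi)|\le C_\Psi e^{-c\min(L,n)}$ for every local Lipschitz $\Psi$.
\item The marginal of $\mu_H$ on a finite set $A$ has a density bounded by $C^{|A|}$. Spatial correlations of local Lipschitz functions decay exponentially.
\item $\mu_H$ is quasi-stationary: as $A\uparrow\ZZ^d$,
$$T_*\,\mu_H(\,\cdot\mid x_{p+Q}\notin H\text{ for all }p\in A)\longrightarrow\mu_H\quad\text{weakly.}$$
\end{enumerate}
\end{thm}

For the empty hole, $\mu_\emptyset=\lim T^n_*m$ is the SRB measure. Our last result concerns the partition function
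$$Z_{L,n}(f)=\int_{X_{L,n}}\exp\big(S_{\TT_L\times[0,n)}f\big)\,dm .$$

\begin{thm}\label{thm:3}
Let $f$ be a potential with $\|f\|<\eps_0$.
\begin{enumerate}
\item There is $P(f)\in\RR$ such that $|\ln Z_{L,n}(f)-nL^dP(f)|\le CL^d(1+ne^{-cL})$.
\item Under the probability on $X_{L,n}$ with density proportional to the above integrand, the law of $T^tx$ converges as $\min(L,t,n-t)\to\infty$. The limit $\nu_f$ is invariant under $T$ and under translations, gives no mass to the hole, and is exponentially mixing in space and time for local Lipschitz functions.
\item For every potential $g$, the function $s\mapsto P(f+sg)$ is $C^\infty$ near $0$. Its first derivative at $0$ is $\nu_f(g)$. Its second derivative at $0$ is the sum over $\ZZ^{d+1}$ of the space-time covariances of $g$ under $\nu_f$.
\item Let $H=\emptyset$, and let $\mu$ be $m$ or $\mu_\emptyset$ on $I^{\ZZ^d}$. For every finite $B\subset\ZZ^d\times\NN$,
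$$\Big|\ln\int e^{S_Bf}d\mu-|B|P(f)\Big|\le C|\partial B|.$$
If $|\partial B|/|B|\to0$ and $\nu_0(f)<a<\nu_f(f)$, then
$$\frac1{|B|}\ln\mu\{S_Bf\ge a|B|\}\longrightarrow-\sup_{0\le s\le1}\big(sa-P(sf)\big)<0 .$$
\end{enumerate}
\end{thm}

\begin{rem}
After multiplication by a small constant, item (4) applies to every Lipschitz function on $I^Q$. It describes deviations in an interval next to the mean. We do not prove a large deviation principle on the whole range, nor analyticity of the pressure: the proof uses positivity of the weights.
\end{rem}

\subsection{Examples}
The diffusive coupling $(\Phi x)_p=(1-\eps')x_p+\frac{\eps'}{2d}\sum_{q\sim p}x_q$ is covered, after cutting off $\phi$ outside $I^Q$. For $\tau$ one may take $x\mapsto\beta x\bmod1$ with any $\beta>1$, since a point lies in at most $k+1$ closed cylinders of length $k$. One may also take a tent map on its core, with slope in $(\sqrt2,2]$ and a non-periodic turning point. A point then lies in at most two closed cylinders of each length.

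The conclusions are not degenerate. Lebesgue integrals over a finite time are continuous at $\eps=0$, and all our convergence estimates are uniform in $\eps$. Hence the limit of the probability in Theorem \ref{thm:1}(3), and the variance in Theorem \ref{thm:3}(3) for $H=\emptyset$ and $f=0$, are continuous at $\eps=0$. So, for $\eps$ small, $\gamma>0$ if the uncoupled invariant measure charges $H$. Similarly, the interval in Theorem \ref{thm:3}(4) is non-empty if the observable has positive variance for the uncoupled lattice.

Finally, consider the collision model of \cite{KL09,BS22,BP24}. There the sites $p$ and $p+v$ exchange their states when $x_p\in A_v$ and $x_{p+v}\in A_{-v}$, where $v$ is a unit vector and the $A_v$ are short intervals. Up to the first collision this dynamics equals $T_0$. Theorem \ref{thm:1}, with $\phi=0$ and $H=\bigcup_v\{x_0\in A_v,\ x_v\in A_{-v}\}$, therefore gives the infinite volume limit of the first collision rate per site, for collision zones of fixed size.

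\subsection{Strategy of the proofs}
\mbox{}

\noindent$\bullet$ We cut time into long blocks. The gap \eqref{eq:gap} allows us to generate the itinerary of each decoupled site from independent variables, one for each block.

\noindent$\bullet$ We write the coupled, weighted lattice as this independent field conditioned on one constraint for each variable. A constraint can usually be checked from that variable alone. It has a long range only when an orbit passes very close to a singularity, or an auxiliary variable falls very close to a threshold.

\noindent$\bullet$ By decoupling along thin sets, we show that long ranges remain exponentially rare after conditioning. This implies that local expectations hardly depend on distant weights. The theorems follow by switching the weights on gradually.

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}
Parameters will be chosen in this order: $\eta$ small, $M$ large, $\ell$ large, $\varrho$ small, $\eps_0$ small. Until they are fixed in the proof of Proposition \ref{prop:local}, and throughout Section \ref{sec:aux}, the constants $C,c$ do not depend on them.

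\subsection{The dynamics at a decoupled site}
Let $k$ be as in (H2), and let $k'<\alpha^k$ be the largest number of closed cylinders of length $k$ with a common point. Choose $\theta\in(1/\alpha,1)$ with $k'\theta^k<1$. Extend each $\tau_a^{-1}$ to a $C^2$ diffeomorphism $g_a$ of $\RR$, affine outside a compact set, with $0<\theta_1\le|g_a'|\le\theta$. Fix a compact interval $\hat I\supset[-1,2]$ whose $1$-neighbourhood is mapped into $\hat I$ by every $g_a$. For a word $w$ of length $|w|=n$ set
$$g_w=g_{w_0}\circ\dots\circ g_{w_{n-1}},\qquad\lambda_w=\sup_{\hat I}|g_w'|.$$
We call $\lambda_w$ the weight of $w$. Weights are submultiplicative, and $\ln|g_w'|$ is $C$-Lipschitz for all $w$. Let $\W_n$ be the set of words of length $n$ with $[w]\neq\emptyset$. The next lemma is a version of the usual growth lemma, compare \cite[Chapter 5]{CM06}.

\begin{lem}\label{lem:growth}
For every $n$ and every interval $A$,
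$$\sum_{w\in\W_n}\lambda_w\le C,\qquad\sum_{w\in\W_n,\ g_w(\hat I)\cap A\ne\emptyset}\lambda_w\le C\big(|A|^c+e^{-cn}\big).$$
\end{lem}
\begin{proof}
By compactness there is $c_0\in(0,1)$ such that an interval of length at most $c_0$ meets at most $k'$ closed cylinders of length $k$. Call $w$ long if $g_w^{-1}[w]$ is longer than $c_0$; the empty word is long. A long word satisfies $\lambda_w\le Cm([w])$, so the long words of a given length have total weight at most $C$. A word that is not long has at most $k'$ extensions by $k$ letters with non-empty cylinder. Group the words of $\W_{jk}$ according to their last long prefix whose length is a multiple of $k$. Their total weight is then at most $C\sum_{i\ge0}(k'\theta^k)^i$. This gives the first bound, for all $n$ by submultiplicativity.

For the second, let $A'$ be the $|\hat I|\theta^n$-neighbourhood of $A$. Each cylinder in the sum meets $A'$. We may assume $|A'|\le c_0$. Let $j$ be maximal with $jk\le n$ and $|A'|\theta_1^{-jk}\le c_0$. By induction, at most $k'^j$ cylinders of length $jk$ meet $A'$. By the first bound the sum is at most $C(k'\theta^k)^j$.
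\end{proof}

Let $\Sigma$ consist of $\Xi$ and the endpoints of the $I_a$, and let $\chi=\int\ln|\tau'|\,h\,dm>0$. A \emph{target} $\zeta$ is either a word $s\in\W_M$ or a point $y\in I$. We attach to it the interval $Y_s=g_s(\hat I)$ or $Y_y=[y-\theta^M,y+\theta^M]$, with midpoint $y_\zeta$. Let $w$ be a word of length $n\in[\ell,2\ell]$. Its \emph{head} is the word of its first $M$ letters. Relative to a target $\zeta$, we call $w$
\begin{itemize}
\item \emph{possible} if $w\in\W_n$ and $\dist(g_u(Y_\zeta),I_{u_0})\le\theta^{|u|+M}$ for every non-empty suffix $u$ of $w$;
\item \emph{clean} if $g_u(Y_\zeta)\subset I_{u_0}$ and $\dist(g_u(Y_\zeta),\Sigma)>\theta^{|u|+M}$ for every such $u$;
\item \emph{good} if it is clean and $e^{-1.1\chi n}\le\lambda_w\le e^{-0.9\chi n}$.
\end{itemize}
Clean words are possible.

\begin{lem}\label{lem:block}
Let $\eta>0$. If $M$ is large and then $\ell$ is large, there are numbers $\hat m_s$ for $s\in\W_M$, numbers $\hat h_\zeta$ for all targets, and sets of good heads and good targets, such that the following hold for every $n\in[\ell,2\ell]$.
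\begin{enumerate}
\item The sum of $|g_w'(y_\zeta)|$ over the possible words of length $n$ with head $s$ is at most $\hat m_s\hat h_\zeta$.
\item If $s$ is a good head and $\zeta$ is a good target, the same sum over good words is at least $(1-\eta/2)\hat m_s\hat h_\zeta$.
\item Consider the probabilities proportional to $\hat m_s$, to $\hat m_s\hat h_s$ and to $\hat h_y\,dy$. Each gives mass at least $1-\eta/2$ to, respectively, the good heads, the words that are both good heads and good targets, and the good targets.
\item The numbers $\hat m_s,\hat h_\zeta$ lie between two positive constants independent of $\ell$.
\end{enumerate}
All bounds are uniform in the position of $\Xi$.
\end{lem}
\begin{proof}
Fix a small $\kappa>0$. Let $E_k(\zeta)$ be the total weight of the $u\in\W_k$ with $\dist(g_u(Y_\zeta),\Sigma)\le\theta^{k+M}$. Lemma \ref{lem:growth} gives $E_k(\zeta)\le Ce^{-ck}$. A possible word that is not clean has such a suffix $u$. Summing over the rest of the word, we see that the possible, unclean words with head $s$ have total weight at most
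$$C\lambda_s\sum_{k\ge1}E_k(\zeta)+Ce^{-c(\ell-M)}.$$
The last term accounts for the suffixes that overlap the head. Choose $k_\kappa$ so that the terms with $k>k_\kappa$ contribute at most $\kappa^2\lambda_s/4$. Call $\zeta$ exceptional if $E_k(\zeta)\ne0$ for some $k\le k_\kappa$. In that case $Y_\zeta$ lies within $C_\kappa\theta^M$ of a fixed set of at most $C_\kappa$ points. So the total weight of the exceptional words, and the measure of the exceptional points, tend to $0$ as $M\to\infty$.

Extend densities by $0$ outside $I$, and let $h_\zeta$ be the mean of $h$ on $Y_\zeta$. For almost every $y\in Y_\zeta$, the number $\LG^n1_{[s]}(y)$ is the sum of $|g_w'(y)|$ over a set of possible words with head $s$, and this set contains all the clean ones. Replacing $y$ by $y_\zeta$ changes each term by a factor $e^{O(\theta^M)}$. By \eqref{eq:gap}, the mean of $\LG^n1_{[s]}$ on $Y_\zeta$ is $m([s])h_\zeta+O(e^{-c\ell})$.

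For the clean words that are not good, the intervals $g_w(Y_\zeta)$ are disjoint. For large $\ell$ they lie in the set where $|\ln|(\tau^n)'|-n\chi|>n\chi/20$. The measure of this set tends to $0$ by \eqref{eq:gap} and the ergodic theorem. Since $|Y_\zeta|\ge\theta_1^M$, the weight of these words tends to $0$ as $\ell\to\infty$.

Altogether, for $M$ and then $\ell$ large, the sums in (1) and (2) both differ from $m([s])h_\zeta$ by at most $\lambda_s(\kappa^2+C_11_{\rm exc}(\zeta))$. Here $1_{\rm exc}$ is the indicator of the exceptional targets. Put
$$\hat m_s=m([s])+\kappa\lambda_s,\qquad\hat h_\zeta=h_\zeta+\kappa+C_1\kappa^{-1}1_{\rm exc}(\zeta).$$
This gives (1) and (4). Call $s$ a good head if $m([s])\ge\sqrt\kappa\lambda_s$. Call $\zeta$ a good target if it is not exceptional and $h_\zeta\ge\sqrt\kappa$. For such a pair the sum in (2) is at least
$$(1-\kappa)m([s])h_\zeta\ge(1-2\sqrt\kappa)\hat m_s\hat h_\zeta .$$

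For large $M$, each of the three measures in (3) has total mass at least $1/2$, because $h$ is bounded, almost everywhere continuous and of integral one. In the last two, the exceptional targets have mass at most $\kappa$. The other bad targets satisfy $\hat h_\zeta\le2\sqrt\kappa$. Bad heads satisfy $\hat m_s\le2\sqrt\kappa\lambda_s$, and non-exceptional targets satisfy $\hat h_\zeta\le C$. By Lemma \ref{lem:growth}, the bad mass is at most $C\sqrt\kappa$ in each case. It remains to take $\kappa$ small in terms of $\eta$.
\end{proof}

\subsection{The lattice as a conditioned independent field}\label{sub:field}
A \emph{weighted system} consists of a period $L$, an initial time $t_0\in\ZZ$, and, for each $z=(p,t)$ with $t\ge t_0$, a number $\beta_z\in[0,1]$ and a potential $f_z$ with $\|f_z\|\le\eps_0$. All but finitely many of these are zero. Let $x_{t_0}$ have law $m$ and let $x_{t+1}=Tx_t$. Write $x_z=(x_t)_p$ and $x_{z+Q}=(x_t)_{p+Q}$. We give an orbit the weight
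\begin{equation}\label{eq:weight}
\prod_z\big(1-\beta_z1_H(x_{z+Q})\big)e^{f_z(x_{z+Q})}.
\end{equation}
Let $Z$ be its integral and $\langle\cdot\rangle$ the normalised weighted expectation. We extend potentials to $\RR^Q$ by nearest point projection.

Choose times $t_1<\dots<t_J$, spaced by $\ell$, with $\ell\le t_1-t_0<2\ell$, such that all non-trivial weights precede $t_J$. Let $\VV=\TT_L\times\{0,\dots,J\}$, with closed balls $B(b,k)$. For $b=(p,j)$ write $b^\pm=(p,j\pm1)$. If $j<J$, we also regard $b$ as the \emph{block} $\{p\}\times[t_j,t_{j+1})$.

Define independent \emph{spins} $\sigma_b=(\zeta_b,\xi_b,U_b)$ for $b\in\VV$. The three components are independent, and $\xi_b$ (the \emph{seed}) and $U_b$ are uniform on $[0,1]$. The law of $\zeta_b$ is the first, second or third probability of Lemma \ref{lem:block}(3), according as $j=0$, $0<j<J$ or $j=J$.

Each block receives a word $w_b$ with head $\zeta_b$, as follows. Given $\zeta_b=s$ and $\zeta_{b^+}=\zeta$, assign to each possible word $w$ with head $s$ an interval of seeds of length $|g_w'(y_\zeta)|/(\hat m_s\hat h_\zeta)$. Place these intervals consecutively from $0$, good words first. They fit by Lemma \ref{lem:block}(1). The remaining seeds are called \emph{void}, and give some fixed word with head $s$.

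A spin is \emph{safe} if $\xi_b<1-\eta/2$, if $\zeta_b$ is a good head when $j<J$, and if $\zeta_b$ is a good target when $j>0$. A spin is unsafe with probability at most $\eta$. A block $b$ is \emph{safe} if both $\sigma_b$ and $\sigma_{b^+}$ are safe. Its seed is then not void and its word is good.

The words define letters $\omega_{p,t}$ for $t_0\le t<t_J$. For small $\eps$, $\Phi$ is a diffeomorphism of $\RR^{\TT_L}$. Define the \emph{backward orbit} $x(\sigma)$ by
\begin{equation}\label{eq:back}
x_{p,t_J}=\zeta_{(p,J)},\qquad x_{p,t}=g_{\omega_{p,t}}\big((\Phi^{-1}x_{t+1})_p\big).
\end{equation}
It takes values in $\hat I$, and it is an orbit of $T$ if $x_z\in I_{\omega_z}$ for all $z$. For a block $b$ put
\begin{align*}
\psi_b={}&\sum_{z=(p,t)\in b}\Big(\ln\big|g'_{\omega_z}((\Phi^{-1}x_{t+1})_p)\big|+\big(\ln D\Phi^{-1}(x_{t+1})\big)_{pp}+f_z(x_{z+Q})\Big)\\
&-\ln|g'_{w_b}(y_{\zeta_{b^+}})|,\\
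O_b={}&1_{\{\xi_b\text{ not void}\}}\,e^{\psi_b-\eta}\prod_{z\in b}1_{I_{\omega_z}}(x_z)\big(1-\beta_z1_H(x_{z+Q})\big).
\end{align*}
The matrix logarithm is defined by its power series. Attach the factor $O_b$ to the site $b$ if $\sigma_{b^+}$ is safe, and to the site $b^+$ otherwise. Let $W_b$ be the product of the factors attached to $b$, and set
$$G_b=\{U_b\le W_b\},\qquad G=\bigcap_{b\in\VV}G_b .$$

\begin{lem}\label{lem:rep}
For $M$ large and $\eps_0$ small, $0\le W_b\le1$, and $W_b\ge e^{-2\eta}$ whenever $\sigma_b$ is safe. If $z$ lies in a safe block, then $x_{z+Q}\notin H$. Moreover, the measure on orbits with weight \eqref{eq:weight} is a positive constant times the law of $x(\sigma)$ restricted to $G$.
\end{lem}
\begin{proof}
Since $\Phi^{-1}$ moves each coordinate by at most $\eps$, each line of \eqref{eq:back} stays within $C\eps$ of the decoupled recursion. Hence, for $z\in b$, the point $x_z$ is within $C\eps$ of $g_u(Y_{\zeta_{b^+}})$, where $u$ is the suffix of $w_b$ starting at $z$. It follows that $|\psi_b|\le C\theta^M+C\ell\eps_0\le\eta$.

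Take $\eps_0$ much smaller than $\theta^{2\ell+M}$. In a safe block we then have $x_z\in I_{\omega_z}$ and $\dist(x_z,\Sigma)>\delta$. The latter excludes $x_{z+Q}\in H$, so $O_b\ge e^{-2\eta}$. A site with a safe spin can only receive the factor of a safe block. This proves the first two assertions.

The block words of a true orbit are all possible. Indeed, the condition on distances was just checked. If $w\notin\W_n$, then $\min_{y\in I}\max_u\dist(g_u(y),I_{u_0})>0$, where $u$ runs over the suffixes of $w$. There are finitely many words of length at most $2\ell$, so no such $w$ occurs when $\eps_0$ is small.

Now change variables from $x_{t_0}$ to $(\omega,x_{t_J})$. Since $\ln\det=\operatorname{tr}\ln$, the weighted measure has density
$$\prod_b|g'_{w_b}(y_{\zeta_{b^+}})|\,e^{\psi_b}\prod_{z\in b}1_{I_{\omega_z}}(x_z)\big(1-\beta_z1_H(x_{z+Q})\big).$$
The spins produce a given array of possible words and a given end point, with no void seed, with density proportional to $\prod_b|g'_{w_b}(y_{\zeta_{b^+}})|$. This is because all the factors $\hat m$ and $\hat h$ cancel. Finally, integrating $1_G$ over the $U_b$ gives $\prod W_b=\prod O_b$.
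\end{proof}

We next show that $W_b$ is nearly local. Put $k_0=2r+4$ and $e_k=\theta^{\ell k/8}$.

\begin{lem}\label{lem:approx}
Let $b\in\VV$ and $k\ge k_0$. There are functions $\tilde x_z$ and $\tilde W_b$ of the spins in $B(b,k)$, not involving the variables $U$, with the following properties. For the coordinates that enter the indicator factors of $O_b$ and $O_{b^-}$ we have $|x_z-\tilde x_z|\le e_k$. If all these $\tilde x_z$ are at distance more than $e_k$ from $\Sigma$, then $|W_b-\tilde W_b|\le e_k$. The formulas for $\tilde x_z$ and $\tilde W_b$ involve only the part of the weighted system that lies in $B(b,k)$.
\end{lem}
\begin{proof}
The Neumann series for $D\Phi^{-1}$ and the finite range of $\phi$ give
\begin{equation}\label{eq:neumann}
|\partial_{q_1}\cdots\partial_{q_i}(\Phi^{-1}-{\rm id})_q|\le\varrho^{1+|q_1-q|+\dots+|q_i-q|},\qquad i=0,1,2,
\end{equation}
for any prescribed $\varrho>0$, once $\eps$ is small. This holds uniformly in $L$, and also for bounded configurations on $\ZZ^d$. The function $(\ln D\Phi^{-1})_{qq}$ obeys the same bounds for $i\le1$.

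Let $b=(p,j)$ and $t_*=t_{\min(j+k,J)}$. Lift the configuration periodically to $\ZZ^d$. Keep the letters before time $t_*$ on the lines $|q-p|\le k$, and use a fixed letter on the other lines. Run \eqref{eq:back} from time $t_*$, starting from $0$, but keep the true end points on the lines $|q-p|\le k$ if $t_*=t_J$. This defines $\tilde x$. Where the letters agree, the differences $\Delta=|x-\tilde x|$ satisfy
$$\Delta_{q,t}\le\theta\Delta_{q,t+1}+\sum_{q'}\varrho^{1+|q-q'|}\Delta_{q',t+1}.$$
Everywhere they are at most $|\hat I|$. For small $\varrho$, backward induction on $t$ gives
$$\Delta_{q,t}\le|\hat I|\big(\theta^{(t_*-t)/2}+\varrho^{(k-|q-p|)_+/2}\big),$$
without the first term if $t_*=t_J$. When that term is present, $t_*-t\ge(k-1)\ell$ at the relevant times. Thus, for $\ell$ large and $\varrho$ small, the errors in the relevant $x_z$, in $\psi_b$ and in $\psi_{b^-}$ are at most $e_k/4$. Define $\tilde W_b$ by the formula for $W_b$, with $\tilde x$ in place of $x$. An indicator factor can change only if a coordinate crosses $\Sigma$.
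\end{proof}

\subsection{Rare events and decoupling}
In this subsection $(\sigma_b)_{b\in\VV}$ is any independent field, with law $\PP$. A \emph{cover} of an event $E$ is a finite family $(E_i,D_i,\pi_i)$ such that $E\subset\bigcup E_i$, $D_i\subset\VV$, and the conditional probability of $E_i$ is at most $\pi_i$ for \emph{every} value of the spins outside $D_i$. For $B\subset\VV$ let
$$\cost_B(E)=\inf\sum_i\pi_ie^{|D_i|},$$
the infimum being over covers with all $D_i\subset B$. The event $E_i$ may depend on many more spins than those of $D_i$.

Cost is monotone and subadditive in $E$. If the sets $B_k$ are disjoint and each $E^k$ is determined by the spins in $B_k$, then
\begin{equation}\label{eq:prod}
\cost_\VV\Big(\bigcap_kE^k\Big)\le\prod_k\cost_{B_k}(E^k).
\end{equation}
Indeed, freezing the spins outside $B_k$ turns a cover of $E^k$ into a cover by events determined in $B_k$, with the same $D_i$ and $\pi_i$. Intersect these covers and use independence.

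Suppose that we are given events $G_b$ and bounded random integers $\rho_b\ge0$ such that:
\begin{itemize}
\item[(i)] $\{\rho_b=k\}$ and $\{\rho_b=k\}\cap G_b$ are determined by the spins in $B(b,k)$, and $\{\rho_b=0\}\subset G_b$;
\item[(ii)] $\cost_{B(b,k)}\{\rho_b\ge k\}\le\eta_*^k$ for all $k\ge1$.
\end{itemize}
Here $\eta_*=\eta_*(d)>0$ is fixed so that
\begin{equation}\label{eq:etastar}
\sum_{k\ge1}2(6k+1)^{2d+2}e^{6k}\eta_*^k\le\tfrac12 .
\end{equation}
Let $G=\bigcap G_b$.

\begin{lem}\label{lem:LLL}
We have $\PP(G)>0$, and $\PP(E\mid G)\le\cost_\VV(E)$ for every event $E$.
\end{lem}
\begin{proof}
The complement of $G$ is the union of the finitely many events $A_{b,k}=\{\rho_b=k\}\setminus G_b$, $k\ge1$. For a set $\mathcal S$ of indices $(b,k)$, let $G_{\mathcal S}$ be the event that none of the corresponding $A_{b,k}$ occurs. We prove both claims for $G_{\mathcal S}$ by induction on $|\mathcal S|$. The case $\mathcal S=\emptyset$ is clear.

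By induction and (ii), adding an index $(b,k)$ to a proper subset $\mathcal S'$ of $\mathcal S$ multiplies $\PP(G_{\mathcal S'})$ by at least $1-\eta_*^k$. In particular $\PP(G_{\mathcal S})>0$.

Let $(E_i,D_i,\pi_i)$ be a member of a cover. We decouple $D_i$: let $\mathcal S'$ consist of the $(b,k)\in\mathcal S$ with $B(b,k)\cap D_i=\emptyset$. Then $G_{\mathcal S'}$ does not depend on the spins in $D_i$, so
$$\PP(E_i\cap G_{\mathcal S})\le\pi_i\PP(G_{\mathcal S'}).$$
Restoring the removed indices one at a time, and using \eqref{eq:etastar}, we get
$$\frac{\PP(G_{\mathcal S})}{\PP(G_{\mathcal S'})}\ge\prod_{k\ge1}(1-\eta_*^k)^{|D_i|(2k+1)^{d+1}}\ge e^{-|D_i|}.$$
Divide and sum over $i$.
\end{proof}

Consider two such fields, possibly on different sets $\VV$ and $\VV'$. We say that they \emph{agree to distance $D$ around} $\mathcal K$ if the following holds for every $b$ within distance $D$ of $\mathcal K$ and every $k\le D$: the ball $B(b,k)$, the laws of its spins, and the two events in (i) are the same in both fields. A field agrees with itself to any distance.

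\begin{lem}\label{lem:swap}
Suppose that two fields agree to distance $D$ around $\mathcal K$. Let $\Psi$ depend on the spins in $\mathcal K$, and let $\Psi'$ depend on the spins of the first field at distance more than $D$ from $\mathcal K$. If $|\Psi|,|\Psi'|\le1$, then
$$\big|\E(\Psi\Psi'\mid G)-\E'(\Psi\mid G')\,\E(\Psi'\mid G)\big|\le C|\mathcal K|e^{-cD}.$$
\end{lem}
\begin{proof}
Sample $\sigma$ and $\sigma'$ independently from the two conditioned laws, and draw all the balls $B(b,\rho_b)$ of both samples. Call a set $\mathcal C\supset\mathcal K$ closed if it lies within distance $D$ of $\mathcal K$, and every drawn ball that meets it is contained in it and has radius at most $D$. An intersection of closed sets is closed.

If a closed set exists, exchange $\sigma$ and $\sigma'$ on the smallest one. By (i), this exchanges the radii inside the set, keeps the radii outside it, and preserves all constraints. The smallest closed set is therefore unchanged. So we have defined an involution, which is piecewise a permutation of identically distributed coordinates, and hence preserves the measure. It turns $\Psi(\sigma)\Psi'(\sigma)$ into $\Psi(\sigma')\Psi'(\sigma)$. It remains to bound the probability that no closed set exists.

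Let $\mathcal U$ be the $D/10$-neighbourhood of $\mathcal K$. By Lemma \ref{lem:LLL} and (ii), some drawn ball of radius more than $D/10$ meets $\mathcal U$ with probability at most $C|\mathcal K|e^{-cD}$. Suppose that this does not happen and that there is no closed set. Then a chain of intersecting drawn balls, each meeting $\mathcal U$ and of radius in $[1,D/10]$, joins $\mathcal K$ to the complement of $\mathcal U$.

Vitali's selection gives a disjoint subfamily such that each ball of the chain lies in the triple of a selected ball. Erasing loops, we find disjoint drawn balls $B(b_i,k_i)$, $1\le i\le n$, such that the first triple meets $\mathcal K$, consecutive triples meet, and $\sum6k_i\ge D/10$. For given radii there are at most $|\mathcal K|\prod2(6k_i+1)^{2d+2}$ choices of the centres and of the sample to which each ball belongs. By \eqref{eq:prod} and Lemma \ref{lem:LLL}, each choice has probability at most $\prod\eta_*^{k_i}$. By \eqref{eq:etastar}, the total is at most $|\mathcal K|e^{-D/10}$.
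\end{proof}

\subsection{Locality of weighted expectations}
\begin{prop}\label{prop:local}
If $\eps_0$ is small, the following hold for all weighted systems. Here $\Psi$ and $\Psi'$ are Lipschitz functions, each of at most $N$ coordinates $x_z$.
\begin{enumerate}
\item $Z>0$ and $\langle1_H(x_{z+Q})\rangle\le1/2$. The probability that $\dist(x_z,\Sigma)\le a$ is at most $Ca^c$.
\item If the coordinates of $\Psi$ and $\Psi'$ are at distance $D$ in space-time, then
$$|\langle\Psi\Psi'\rangle-\langle\Psi\rangle\langle\Psi'\rangle|\le C_N\|\Psi\|\|\Psi'\|e^{-cD}.$$
\item Suppose that two systems start no later than time $-2D$ and have the same weights on $[-2D,2D]^{d+1}$. Suppose that their periods are equal, or both exceed $4D$. If the coordinates of $\Psi$ lie in $[-D,D]^{d+1}$, the two values of $\langle\Psi\rangle$ differ by at most $C_N\|\Psi\|e^{-cD}$. The two values of $\langle1_H(x_{0+Q})\rangle$ differ by at most $Ce^{-cD}$.
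\item If $n\ge t_0+\ell$ and all non-trivial weights precede time $n$, then $(x_{p,n})_{p\in A}$ has a density bounded by $C^{|A|}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first verify (i) and (ii) for the field of Subsection \ref{sub:field}. Say that level $0$ decides $b$ if $\sigma_b$ is safe and $U_b\le e^{-2\eta}$. Say that level $k\ge k_0$ decides $b$ if, in Lemma \ref{lem:approx}, all the relevant $\tilde x_z$ are at distance more than $e_k$ from $\Sigma$ and $|U_b-\tilde W_b|>e_k$. Let $\rho_b$ be the minimum of the first deciding level and the diameter of $\VV$. Lemmas \ref{lem:rep} and \ref{lem:approx} give (i).

For every $k\ge1$, the event $\{\rho_b\ge k\}$ has cost at most $3e\eta$, using the set $\{b\}$. For large $k$ we use Proposition \ref{prop:aux}, whose constant $R$ is a fixed power of $\theta^{-\ell}$. Hence there is $C_2$, independent of the parameters, such that for $k\ge4C_2$ and $N=\lfloor k/C_2\rfloor$,
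$$k>k_0,\qquad2e_{k-1}\le R^{-3N},\qquad3N+r+1\le k.$$
If $\rho_b\ge k$, level $k-1$ does not decide $b$. Then either $|U_b-\tilde W_b|\le e_{k-1}$, or $\dist(x_z,\Sigma)\le R^{-3N}$ for some $z$ in a block within distance $r$ of $b$. By Proposition \ref{prop:aux},
$$\cost_{B(b,k)}\{\rho_b\ge k\}\le Ce_{k-1}+C\eta_1^N,$$
where $\eta_1$ is as small as we wish. These two bounds give (ii) when $\eta_1$ and $\eta$ are small and $\ell$ is large. We now fix all the parameters and allow $C,c$ to depend on them.

By Lemmas \ref{lem:rep} and \ref{lem:LLL}, $Z>0$ and $\langle\cdot\rangle=\E(\cdot\mid G)$. The event $x_{z+Q}\in H$ requires one of two given spins to be unsafe, so its cost is at most $2e\eta\le1/2$. The last claim of (1) follows from Proposition \ref{prop:aux} and Lemma \ref{lem:LLL}.

In (2) and (3) we may assume that $D$ is large. Take the $t_j$, $j\ge1$, to be multiples of $\ell$, and take $J$ large. Put $k=\lfloor D/(20\ell)\rfloor$, and replace each coordinate $x_z$ by its approximation from the ball of radius $k$ around its block. A Lipschitz function changes by at most $\|\Psi\|e_k$. By (1), the indicator of $H$ changes with probability at most $Ce_k^c$. Now apply Lemma \ref{lem:swap} with distance $k$, where $\mathcal K$ is the union of the balls used for $\Psi$. For (2) take two copies of the same field. For (3) take the two given fields and $\Psi'=1$.

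For (4), choose $t_J=n$. The end points are independent under $\PP$ and have bounded densities. So the event $(x_{p,n})_{p\in A}\in E$ has cost at most $C^{|A|}m(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We include a potential $f$, which proves Theorem \ref{thm:3}(1) at the same time. For $\beta\in[0,1]$, consider the system that starts at time $0$ and has $\beta_z=\beta$ and $f_z=\beta f$ on $\TT_L\times[0,n)$. Its total weight $Z(\beta)$ satisfies $Z(0)=1$ and $Z(1)=Z_{L,n}(f)$. Let $\pi_z(\beta)\le1/2$ be the probability that $x_{z+Q}\in H$ when the single number $\beta_z$ is replaced by $0$. The total weight is affine in each $\beta_z$, so
\begin{equation}\label{eq:deriv}
\frac{d}{d\beta}\ln Z(\beta)=\sum_{z\in\TT_L\times[0,n)}\Big(\langle f(x_{z+Q})\rangle-\frac{\pi_z(\beta)}{1-\beta\pi_z(\beta)}\Big).
\end{equation}
Translate $z=(p,t)$ to the origin. By Proposition \ref{prop:local}(3) and the Cauchy criterion, the summand converges to a limit $\Pi(\beta)$ as $\min(L,t,n-t)\to\infty$. The error is at most $Ce^{-c\min(L,t,n-t)}$, uniformly in $\beta$. In particular $\Pi$ is continuous. Put $P(f)=\int_0^1\Pi(\beta)\,d\beta$. Summing over $z$ and integrating, we obtain
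$$|\ln Z_{L,n}(f)-nL^dP(f)|\le CL^d(1+ne^{-cL}).$$
For $f=0$ this is (1), with $\gamma=-P(0)$.

For fixed $L$, the same argument with equal periods shows that the summand converges as $\min(t,n-t)\to\infty$. Hence $\gamma_L$ exists, and (2) follows from (1). Finally, for $f=0$ the continuous function $\Pi$ is non-positive, and $-\Pi(0)=\lim_tm\{(T^tx)_Q\in H\}$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}
The measure $\mu_{L,n}$ is the law of $x_0$ in the system that starts at time $-n$, has no potential, and has $\beta_z=1$ exactly at negative times. Proposition \ref{prop:local}(3) shows that $\mu_{L,n}(\Psi)$ is Cauchy, with the rate claimed in (1). Local Lipschitz functions are dense in $C(I^{\ZZ^d})$, so the limits define a probability $\mu_H$. It inherits translation invariance. Item (2) follows by passing to the limit in Proposition \ref{prop:local}(2) and (4).

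For (3), let $E_A$ be the conditioning event. Adding one hole at a time and using Proposition \ref{prop:local}(1), we get $\mu_{L,n}(E_A)\ge2^{-|A|}$. For a local Lipschitz $\Psi$, the ratio
$$\mu_{L,n}(1_{E_A}\,\Psi\circ T)/\mu_{L,n}(E_A)$$
is the expectation of $\Psi(x_1)$ when holes are added on $A\times\{0\}$. If they are added on all of $\TT_L\times\{0\}$, the expectation is $\mu_{L,n+1}(\Psi)$. When $A\supset[-2D,2D]^d$ and $L,n$ are large, the two differ by at most $C_\Psi e^{-cD}$, by Proposition \ref{prop:local}(3).

The functions $1_{E_A}$ and $\Psi\circ T$ are local, bounded and Lebesgue almost everywhere continuous. Since the marginals of $\mu_H$ are absolutely continuous, we may let $L,n\to\infty$. Letting $D\to\infty$ completes the proof.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:pf3}
Item (1) was proved with Theorem \ref{thm:1}.

\subsection{The invariant state}
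Take $\beta_z=1$ and $f_z=f$ on $\TT_L\times[0,n)$, and move time $t$ to the origin. By Proposition \ref{prop:local}(3), the law of the field $(x_z)$ converges as $\min(L,t,n-t)\to\infty$. The limit is a probability on $I^{\ZZ^{d+1}}$. It is invariant under all translations, since replacing $t$ by $t+1$ gives the same limit. By Proposition \ref{prop:local}(2), its correlations decay exponentially.

By Proposition \ref{prop:local}(1), almost surely no coordinate of the limit field lies in $\Sigma$. Away from $\Sigma$, both $T$ and $1_H$ are continuous. So the relations $x_{t+1}=Tx_t$ and $x_{z+Q}\notin H$ pass to the limit. The law $\nu_f$ of $x_0$ has the properties in (2).

\subsection{Smoothness of the pressure}
For $s$ in a fixed neighbourhood of $0$, the $k$th derivative of $\ln Z_{L,n}(f+sg)$ is the sum over $z_1,\dots,z_k$ of the joint cumulants of the variables $g(x_{z_i+Q})$. Let $k\ge2$. If the points have diameter $D>0$, they split into two groups at distance at least $D/k$. By Proposition \ref{prop:local}(2), every mixed moment factorises over the two groups up to an error $C_{k,g}e^{-cD/k}$. A cumulant is a polynomial in the moments that vanishes under exact factorisation, so it obeys a bound of the same form.

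Summing, we see that each derivative of $(nL^d)^{-1}\ln Z_{L,n}(f+sg)$ is bounded uniformly in $L$, $n$ and $s$. By the Arzel\`a--Ascoli theorem, the limit is $C^\infty$ and all derivatives converge. The convergence of the field, together with dominated convergence for the sum of covariances, identifies the first two. This proves (3).

\subsection{Large deviations}
Let $H=\emptyset$. The function $S_Bf$ depends on finitely many initial coordinates. So, for large $L$, $\int e^{sS_Bf}dm$ is the total weight of the system with $f_z=sf$ on $B$ and no other weights. By Proposition \ref{prop:local}(3), for $0\le s\le1$,
$$\frac d{ds}\ln\int e^{sS_Bf}dm=\sum_{z\in B}\Big(\nu_{sf}(f)+O\big(e^{-c\dist(z,\,\ZZ^{d+1}\setminus B)}\big)\Big).$$
The errors add up to $O(|\partial B|)$. Integrating in $s$, and using (3) and $P(0)=0$, gives the first claim of (4) for $m$.

Apply this claim to $B+(0,t)$ and let $t\to\infty$. The local function $S_Bf$ is bounded and Lebesgue almost everywhere continuous, since $T$ is non-singular on each torus. By Theorem \ref{thm:2} we obtain the claim for $\mu_\emptyset$.

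The rest is the G\"artner--Ellis argument. Let $\mathcal I(a)=\sup_{0\le s\le1}(sa-P(sf))$. This function is continuous, and positive for $a>\nu_0(f)$. Chebyshev's inequality gives the upper bound.

For the lower bound, take $a'\in(a,\nu_f(f))$ and $s\in(0,1)$ with $\nu_{sf}(f)=a'$. Tilt $\mu$ by $e^{sS_Bf}$. Since the pressure is differentiable at $s$, the exponential Chebyshev inequality shows that $S_Bf/|B|\to a'$ in probability under the tilted measure. Undoing the tilt gives
$$\liminf|B|^{-1}\ln\mu\{S_Bf\ge a|B|\}\ge P(sf)-sa'=-\mathcal I(a').$$
Let $a'\downarrow a$.\qed

\section{An auxiliary non-concentration estimate}\label{sec:aux}
This section concerns the \emph{unconditioned} field of Subsection \ref{sub:field} and its backward orbit. It uses only Lemmas \ref{lem:growth} and \ref{lem:block} and the bound \eqref{eq:neumann}. Fix $K\ge1$ with $e^{K\chi}\ge\max(\theta_1^{-3},|\A|)$, and put
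$$\lambda=e^{-\chi\ell},\qquad R=\lambda^{-K}.$$

\begin{prop}\label{prop:aux}
Let $\eta_1>0$. Choose $\eta$ small, then $M$ and $\ell$ large, then $\eps_0$ small. For every block $b$ and every integer $N\ge4$,
$$\cost_{B(b,3N)}\big\{\dist(x_z,\Sigma)\le R^{-3N}\text{ for some }z\in b\big\}\le\eta_1^N .$$
\end{prop}
\begin{proof}
Take $\varrho$ so small that $\sum_{q\in\ZZ^d}(R^3\varrho^{1/4})^{|q|}\le2$.

\smallskip
\noindent\emph{Step 1: estimates for one row of blocks.}
Let $F$ be a composition of at most $2\ell$ steps of \eqref{eq:back}, with word $w(q)$ on the line $q$. Let $X,X+\Delta\in\hat I^{\TT_L}$ and $A=DF(X)$. We claim that, for small $\eps$,
\begin{gather}
|A_{qq'}|\le C\lambda_{w(q)}\varrho^{|q-q'|},\qquad|(A^{-1})_{q'q}|\le C\lambda_{w(q)}^{-1}\varrho^{|q-q'|},\label{eq:B1}\\
\big|\big(A^{-1}(F(X+\Delta)-F(X))-\Delta\big)(q)\big|\le C\sum_{q'}\varrho^{|q-q'|}\Delta(q')^2.\label{eq:B2}
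\end{gather}
Indeed, let $F^0(X)_q=g_{w(q)}(X_q)$ be the decoupled map. Its derivative is diagonal, with $C^{-1}\lambda_w\le|g_w'|\le\lambda_w$ and $|g_w''|\le C\lambda_w$ on $\hat I$. For fixed $\ell$, the chain rule shows that $F-F^0$ satisfies bounds of the form \eqref{eq:neumann}, with a constant in place of $\varrho$ that tends to $0$ with $\eps$. So do the entries of $A^{-1}-(DF^0(X))^{-1}$. This gives \eqref{eq:B1}. Taylor's formula and the Cauchy--Schwarz inequality then give \eqref{eq:B2}.

Suppose next that $F$ has $\ell$ steps, and that $F'$ is obtained from it by changing the word on one line $q$ from $w$ to $w'$. Then $\Theta=F'(X)-F(X)$ satisfies, for small $\eps$,
\begin{equation}\label{eq:B3}
\big|\Theta(q)-(g_{w'}(0)-g_w(0))\big|\le C\theta^\ell,\qquad|\Theta(q')|\le\varrho^{|q'-q|}\quad(q'\ne q).
\end{equation}
The first bound follows by comparison with $F^0$. The second follows by iterating \eqref{eq:neumann}, because a difference can reach another line only through $\Phi^{-1}-{\rm id}$.

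\smallskip
\noindent\emph{Step 2: the gradient of a coordinate.}
Let $b=(p,j)$. Fix $z=(p,t)\in b$ and $y_*\in\Sigma$; there are at most $C\ell$ such choices. We study the event $|x_z-y_*|\le R^{-3N}$. Count rows from $j$, so that $(q,i)$ now denotes the block $(q,j+i)$.

Put $X_0=x_t$ and $X_i=x_{t_{j+i}}$ for $i\ge1$. Write $X_i=F_i(X_{i+1})$ and $A_i=DF_i(X_{i+1})$. Let $v_i$ be the gradient of $x_z$ with respect to $X_i$ when the letters are fixed. Thus $v_0$ is the $p$th coordinate covector and $v_{i+1}=v_iA_i$.

Each step of \eqref{eq:back} is a uniform contraction in the supremum norm, with bounded second derivative. Hence $|v_i(q)|\le1$, and the second derivative of $x_z$ with respect to $X_i$ is bounded by $C$. Define
$$\|v\|_q=\max_{q'}R^{-|q-q'|}|v(q')|.$$
By \eqref{eq:B1} and the choice of $K$, for large $\ell$ and every $q$,
\begin{equation}\label{eq:norms}
\|v_{i+1}\|_q\ge R^{-1}\|v_i\|_q\quad(i\ge0),\qquad\|v_{i+1}\|_q\le C\theta^\ell\|v_i\|_q\quad(i\ge1).
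\end{equation}

Suppose first that $J-j\le N$. By \eqref{eq:norms} there is $q$ with $|q-p|\le N$ and $|v_{J-j}(q)|\ge R^{-N}$. Fix $q$, and all spins other than the final one on the line $q$. The end point $y$ of that line affects only one word, which has at most $|\A|^{2\ell}\le R^2$ values. For each value, $x_z$ is a $C^2$ function of $y$.

Divide $I$ into $CR^N$ intervals on each of which the derivative of this function varies by at most $R^{-N}/2$. We see that the set where $|\partial_yx_z|\ge R^{-N}$ and $|x_z-y_*|\le R^{-3N}$ has measure at most $CR^{-N}$. The density of $y$ is bounded independently of $\ell$. So the total cost is at most $C_{\eta,M}\,\ell N^dR^{2-N}$, which is less than $\eta_1^N$ for large $\ell$. From now on assume that $J-j>N$.

\smallskip
\noindent\emph{Step 3: selection of a path.}
Let $q_N$ maximise $R^{-|q-p|}|v_N(q)|$. For $i=N-1,\dots,1$, let $q_i$ maximise $R^{-|q-q_{i+1}|}|v_i(q)|$. Break ties by a fixed rule, and put $V_i=|v_i(q_i)|$. The triangle inequality and \eqref{eq:norms} give
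\begin{equation}\label{eq:path}
\begin{gathered}
|v_i(q)|\le R^{|q-q_i|}V_i,\qquad V_N\ge R^{|q_N-p|-N},\\
V_{i+1}\le C\theta^\ell R^{-|q_i-q_{i+1}|}V_i .
\end{gathered}
\end{equation}
Since $V_1\le1$, it follows that $|q_N-p|+\sum_i|q_i-q_{i+1}|\le N$. There are at most $C^N$ such paths.

Let $\varsigma=1/(40K)$. Call $i\in[1,N-1]$ \emph{regular} if the following holds for every $0\le n<i$ and every sequence of sites $p_i=q_i,p_{i-1},\dots,p_{i-n}$. The number of unsafe blocks among the $(p_k,k)$, $i-n\le k\le i$, is at most
\begin{equation}\label{eq:reg}
\varsigma(n+1)+\sum_{k=i-n}^{i-1}|p_k-p_{k+1}| .
\end{equation}
Taking $n=0$ shows that the block $(q_i,i)$ is safe when $i$ is regular.

\smallskip
\noindent\emph{Step 4: many irregular indices.}
Suppose that at least $N/4$ indices are irregular. Take the largest one, and a sequence that violates \eqref{eq:reg} for it. Then take the largest irregular index below the rows of that sequence, and continue in this way. The resulting sequences occupy disjoint sets of rows, and between $N/4$ and $N$ rows in all. Together they contain at least $\varsigma N/4$ unsafe blocks. The jumps of each sequence add up to at most its number of blocks.

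So there are at most $C^N$ possibilities for the path and the sequences, and all of them lie in $B(b,2N)$. An unsafe spin accounts for at most two unsafe blocks. We have thus found a set of at least $\varsigma N/8$ unsafe spins, taken from a list of at most $C^N$ subsets of $B(b,3N)$. The list does not depend on $z$ or $y_*$. The cost of this case, for all $z$ and $y_*$ together, is at most $C^N(e\eta)^{\varsigma N/8}$. This is at most $\eta_1^N/2$ when $\eta$ is small.

\smallskip
\noindent\emph{Step 5: changing the seeds at regular indices.}
In the remaining case, the set $\mathcal R$ of regular indices has at least $N/2$ elements. Fix $z$, $y_*$, the path and $\mathcal R$. Let $E$ be the event that this path and this set occur and that $|x_z-y_*|\le R^{-3N}$. Fix all variables except the seeds of the blocks $(q_i,i)$, $i\in\mathcal R$. Each of these seeds affects only the word of its own block.

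Let $\sigma,\sigma'\in E$ have the same seeds at all indices below some $i_0\in\mathcal R$. Let $w,w'$ be their words in the block $(q_{i_0},i_0)$, and put $a=g_{w'}(0)-g_w(0)$. We claim that
\begin{equation}\label{eq:claim}
|a|\le Ca^2+C\theta^\ell .
\end{equation}
In the proof of the claim, unprimed objects refer to $\sigma$. Put
$$\Delta_k=X_k'-X_k,\qquad\Theta_k=F_k'(X'_{k+1})-F_k(X'_{k+1}).$$
Then $\Delta_N=0$, and $\Theta_i=0$ unless $i\in\mathcal R$ and $i\ge i_0$. Sums over $i$ below run over these indices. By \eqref{eq:B3},
$$|\Theta_i(q)|\le s_i\varrho^{|q-q_i|/2},\qquad s_{i_0}=|a|+C\theta^\ell,\qquad s_i=C\quad(i>i_0).$$
Write $\Delta_k=A_k(\Delta_{k+1}+\mathcal N_{k+1})+\Theta_k$, where $\mathcal N_{k+1}$ is the remainder bounded in \eqref{eq:B2}. Applying $v_k$ and summing gives
\begin{equation}\label{eq:taylor}
x'_z-x_z=\sum_iv_i\Theta_i+\sum_{k=1}^{N-1}v_k\mathcal N_k .
\end{equation}

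Let $\mathcal P_k$ be the matrix on the right of the first bound in \eqref{eq:B1}, for the row $k$. That bound holds at every point, so $|\Delta_k|\le\mathcal P_k|\Delta_{k+1}|+|\Theta_k|$ componentwise. Therefore
$$|\Delta_k|\le\sum_{i\ge k}\Gamma_k^i,\qquad\Gamma^i_k=\mathcal P_k\cdots\mathcal P_{i-1}|\Theta_i| .$$
For a regular $i$ and $1\le k\le i$, we assert that
\begin{equation}\label{eq:kernels}
\begin{aligned}
\Gamma_k^i(q)&\le Cs_i(C\lambda^{0.85})^{i-k}\varrho^{|q-q_i|/4},\\
|v_k(q)|&\le V_i(C\lambda^{-1.15})^{i-k}R^{2|q-q_i|}.
\end{aligned}
\end{equation}
This is clear for $k=i$. For $n=i-k\ge1$, expand $\Gamma_k^i(q)$ and $v_k(q)=(v_iA_{i-1}^{-1}\cdots A_k^{-1})(q)$ as sums over sequences $p_i,p_{i-1},\dots,p_k=q$. Let $\mathcal J$ be the sum of the jumps of such a sequence, and let $\mathcal J_0=|p_i-q_i|$. By \eqref{eq:reg}, at most $2\varsigma n+\mathcal J_0+\mathcal J$ of the blocks $(p_{i-1},i-1),\dots,(p_k,k)$ are unsafe.

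The word of a safe block has weight in $[\lambda^{1.1},\lambda^{0.9}]$, and every word of length $\ell$ has weight in $[R^{-1},1]$. Since $R^{2\varsigma}=\lambda^{-0.05}$, the product of the $n$ weights lies between
$$\lambda^{1.15n}R^{-\mathcal J_0-\mathcal J}\qquad\text{and}\qquad\lambda^{0.85n}R^{\mathcal J_0+\mathcal J}.$$
By \eqref{eq:B1}, the sequence contributes to $\Gamma^i_k(q)$ at most
$$s_i(C\lambda^{0.85})^n(R\varrho^{1/2})^{\mathcal J_0+\mathcal J},\qquad\text{where }\mathcal J_0+\mathcal J\ge|q-q_i|.$$
By \eqref{eq:B1} and \eqref{eq:path}, it contributes to $|v_k(q)|$ at most
$$V_i(C\lambda^{-1.15})^nR^{2\mathcal J_0}(R\varrho)^{\mathcal J},\qquad\text{where }\mathcal J_0\le|q-q_i|+\mathcal J.$$
Summing over the sequences, by the choice of $\varrho$, proves \eqref{eq:kernels}.

The Cauchy--Schwarz inequality gives $\Delta_k(q)^2\le2\sum_{i\ge k}2^{i-i_0}\Gamma_k^i(q)^2$. We combine this with \eqref{eq:B2} and \eqref{eq:kernels}, noting that $2\cdot0.85-1.15=0.55$:
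$$\sum_k|v_k\mathcal N_k|\le C\sum_i2^{i-i_0}V_is_i^2\sum_{n\ge0}(C\lambda^{0.55})^n\le CV_{i_0}(a^2+\theta^\ell).$$
In the last inequality we used $V_i\le(C\theta^\ell)^{i-i_0}V_{i_0}$, from \eqref{eq:path}. Similarly, \eqref{eq:B3} and \eqref{eq:path} give
$$\Big|\sum_iv_i\Theta_i-v_{i_0}(q_{i_0})\,a\Big|\le C\theta^\ell V_{i_0}.$$
Finally, $|x_z'-x_z|\le2R^{-3N}\le V_N\le C\theta^\ell V_{i_0}$. Inserting these three bounds in \eqref{eq:taylor} and dividing by $V_{i_0}>0$ proves \eqref{eq:claim}.

\smallskip
\noindent\emph{Step 6: conclusion.}
By \eqref{eq:claim}, either $|a|\le C\theta^\ell$ or $|a|\ge c$. Thus, once the seeds below $i_0$ are given, the values of $g_w(0)$ that are compatible with $E$, for some choice of the later seeds, lie in at most $C$ intervals of length $C\theta^\ell$.

On $E$ the block $(q_{i_0},i_0)$ is safe, so its seed is not void and $w\in\W_\ell$. By Lemma \ref{lem:block}(4), the non-void seeds that produce $w$ have measure at most $C_{\eta,M}\lambda_w$. By Lemma \ref{lem:growth}, the compatible seeds therefore have measure at most $C_{\eta,M}e^{-c\ell}$. This holds for each $i_0\in\mathcal R$. By Fubini's theorem, $E$ has conditional probability at most $(C_{\eta,M}e^{-c\ell})^{|\mathcal R|}$, whatever the spins outside $\{(q_i,i):i\in\mathcal R\}$.

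Sum over $z$, $y_*$, the path and $\mathcal R$. For large $\ell$, the cost of the case treated in Steps 5 and 6 is at most
$$C\ell\,C^N\big(C_{\eta,M}e^{-c\ell}\big)^{N/2}\le\eta_1^N/2 .$$
Together with Step 4, this proves the proposition.
\end{proof}

\end{document}
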